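# AUDREY: Deciding Dynamic Intransitive Noninterference

Claude

*Autonomous unpublished manuscript*

## Abstract

Intransitive noninterference requires information to travel only along approved routes. When the routes are fixed, it can be checked on a finite-state system in polynomial time. When they change during execution, it is captured by the permissive and prohibitive forms of TA-security due to Eggert and van der Meyden. Whether either form is decidable has, to our knowledge, remained open.

We show that both are undecidable, even for two domains, and even for label-based policies in which every receiver knows whom it hears. We also present AUDREY, a sound and complete proof method for systems whose receivers change what they listen to only boundedly often, as happens when labels can only rise. AUDREY is in the spirit of *decoupled functional correctness* from program logics. It annotates each action with its audience, validates the annotations on a single run, and compares runs through their annotations alone. The resulting bounds are tight: security is coNP-complete in the bounded case, and NL-complete when senders alone determine who hears them.

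## 1. Introduction

Security policies rarely stand still. Processes acquire and drop labels, and the routes along which information may travel change as they do so [9, 10]. Intransitive noninterference [3, 4] gives meaning to a policy made of such routes, and a variant of it underlies the information flow proof of seL4 [11]. We would like a theory of it that offers both *flexibility* and *verifiability*.

Flexibility means that the policy may depend on the current state. Eggert and van der Meyden [6] achieve this with two generalisations of TA-security [4]. The *permissive* one treats a policy edge as a licence to transmit. The *prohibitive* one treats a missing edge as a ban.

Verifiability means that an algorithm can tell whether a finite system is secure. For static policies, TA-security is decidable in polynomial time [5]. For dynamic policies, the proof techniques of [6] are complete only over the infinite unfolding of the system, and so give no decision procedure.

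In this paper we determine how far the two can be combined. We describe a policy by giving each domain a *tag* and a *filter*, both of which may change. A domain hears an action when its filter contains the sender's tag.

**Theorem 1.1.** *Consider finite systems whose domains know their own tags and filters. Permissive and prohibitive security coincide for these systems, and deciding them is*

1. *NL-complete, if filters never change;*
2. *coNP-complete, if filters change boundedly often;*
3. *undecidable, and $\Pi^0_1$-complete, in general.*

*Parts 2 and 3 hold already for two domains. Part 3 also holds for label policies over a fixed lattice in which every edge is known to its receiver.*

Thus policies that senders control are easy to verify, while policies that receivers control cannot be verified in general. Systems whose labels only rise fall on the decidable side.

The upper bounds come from AUDREY, a proof method in the spirit of the central idea of the VERONICA logic of Schoepe, Murray and Sabelfeld [1]. That idea, *decoupled functional correctness* (DFC), is to record facts about single executions as annotations, establish them separately, and let the security argument consult only the annotations. VERONICA uses it to prove concurrent programs secure. Our annotations remove the changing policy from the comparison of two runs.

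Section 2 gives an overview and Section 3 defines security. Section 4 introduces the annotations. Section 5 presents the rules and derives the upper bounds, and Section 6 proves the lower bounds. Sections 7 and 8 discuss related work and conclude.

## 2. An Overview of AUDREY

### 2.1 Decoupling the Policy from the Comparison

Consider two workers, $P$ and $Q$. Worker $P$ has an action $a$. Worker $Q$ starts hearing $P$ when it performs `listen`, and stops when it performs `ignore`. Each of the following traces is followed by reports from both workers to an auditor.

| Trace | Who hears $a$ |
|---|---|
| $a$, `listen`, `ignore` | $P$ |
| `listen`, $a$, `ignore` | $P$ and $Q$ |
| `listen`, `ignore`, $a$ | $P$ |

The auditor may distinguish the second trace from the others. It may not distinguish the first from the third, since neither worker can. A system that tells the auditor whether $a$ preceded `listen` is therefore insecure.

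The static algorithm [5] finds leaks by deleting an action or exchanging two neighbours. That approach misses this leak, because getting from the first trace to the third by exchanges means passing through the second.

AUDREY annotates every action with its *audience*: those who hear it and can still pass it on to the observer. Whether an annotation is correct is a property of one run. Given correct annotations, two runs are indistinguishable exactly when their annotated actions differ by exchanges of independent neighbours. The policy plays no further part, and the intermediate sequences need not be runs.

### 2.2 Bounding the Reordering

It remains to bound how far two runs must be reordered to expose a leak. We mark as *milestones* the steps that change a filter and the last step of each domain. Between milestones, exchanging independent neighbours does produce a real run. Once all such exchanges are made, two indistinguishable runs consist of the same few blocks in different orders. The number of blocks depends only on the number of milestones.

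### 2.3 Proving a System Secure

**Step ①: Presenting the policy.** Choose tags and filters, and bound the number of filter changes.

**Step ②: Annotating runs.** Compute the reachable states, and the audience of each action. This involves one run at a time.

**Step ③: Checking the rules.** Check that an observer notices neither the removal of an action that cannot reach it nor a permutation of independent blocks.

**Step ④: Concluding security.** Theorem 5.2 then gives security. It also confirms that the domains know their tags and filters, so this need not be assumed.

## 3. Security Definition

### 3.1 Semantic Model

We use the model of [6]. Fix finite sets $D$ of *domains* and $A$ of *actions*. Each action $a$ has a *sender* $\mathrm{dom}(a)\in D$. A *system* has a set $S$ of states, an initial state $s_0$, a transition function $s\cdot a$, and an observation $\mathrm{obs}_u(s)$ for each domain $u$. Its *policy* assigns to each state $s$ a reflexive relation $\rightarrowtail_s$ on $D$.

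A *trace* is a word $\alpha\in A^*$, and $s_\alpha$ is the state it reaches. The domains that *hear* $a$ in state $s$ form the set

$$H(s,a)=\{v : \mathrm{dom}(a)\rightarrowtail_s v\}.$$

> **Domain Hypothesis.** Transitions are deterministic, every action is always enabled, and actions interleave arbitrarily. Finite systems are given by explicit tables.

### 3.2 Security Property and Threat Model

> **Adversary Expectation.** Each domain knows the system and makes its own observations. It has no clock.

A domain that hears an action may learn the action and everything its sender may know.

**Definition 3.1 (View).** The list $\mathrm{view}_v(\varepsilon)$ is empty. If $v\in H(s_\alpha,a)$, then $\mathrm{view}_v(\alpha a)$ is $\mathrm{view}_v(\alpha)$ extended by the entry

$$\big(a,\ \mathrm{view}_{\mathrm{dom}(a)}(\alpha)\big).$$

Otherwise $\mathrm{view}_v(\alpha a)=\mathrm{view}_v(\alpha)$. We write $\alpha\approx_v\beta$ when the views of $v$ agree, and $\alpha\approx_X\beta$ when this holds for all $v\in X$.

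This is the permissive *ta* function of [6], written as a list. We call the displayed entry the *name* of that position of the trace, and its second component the name's *history*. Distinct positions of a trace have distinct names, because a sender hears its own actions.

For the prohibitive notion we use its unwinding characterisation from [6]. Let $(\sim_u)_{u\in D}$ be the least family of equivalence relations on traces such that

- (U1) $\alpha a\sim_u\alpha$ whenever $u\notin H(s_\alpha,a)$;
- (U2) $\alpha a\sim_u\beta a$ whenever $\alpha\sim_u\beta$ and $\alpha\sim_{\mathrm{dom}(a)}\beta$.

**Definition 3.2 (Security).** A system is *permissively secure* if $\alpha\approx_u\beta$ always implies $\mathrm{obs}_u(s_\alpha)=\mathrm{obs}_u(s_\beta)$. It is *prohibitively secure* if the same holds with $\sim_u$ in place of $\approx_u$.

> **Security Guarantee.** What a domain observes is determined by what the policy has allowed to reach it.

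### 3.3 Encoding Policies by Tags and Filters

**Definition 3.3 (Presentation).** A *presentation* gives each domain $u$, in each state $s$, a value $\mathrm{tag}_u(s)$ and a set $\mathrm{filter}_u(s)$, such that

$$p\rightarrowtail_s v \iff p=v\ \text{ or }\ \mathrm{tag}_p(s)\in\mathrm{filter}_v(s).$$

It is *known* if $\alpha\approx_u\beta$ implies that $u$ has the same tag and filter in $s_\alpha$ and $s_\beta$. It is *$k$-bounded* if every trace has at most $k$ steps that change some filter.

Three families of policies fit this form.

- **Policies known to the sender.** The tag of $p$ is the set of domains that hear $p$, and $v$ accepts the tags containing $v$. Filters never change.
- **Policies known to the receiver.** The tag of $p$ is $p$, and the filter of $v$ is the set of domains that $v$ hears. Tags never change.
- **Label policies.** Each domain has a label in a lattice, and $p\rightarrowtail v$ iff the label of $p$ is at most that of $v$. The tag is the label, and the filter is its downward closure. If labels only rise in a lattice of height $h$, the presentation is $h|D|$-bounded.

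A finite system is $k$-bounded for some $k$ exactly when no reachable cycle contains a filter change. In that case we can take $k<|S|$.

The next lemma is a case of the theorem of [6] on local policies. The appendix proves it for completeness.

**Lemma 3.4 (Coincidence).** *If the presentation is known, then $\approx_u$ and $\sim_u$ coincide for all $u$.*

For known presentations we therefore just say *secure*. To check both properties at once, put

$$o_u(s)=(\mathrm{obs}_u(s),\mathrm{tag}_u(s),\mathrm{filter}_u(s)).$$

**Definition 3.5 (Strong Security).** A system is *$n$-secure* if $o_u(s_\alpha)=o_u(s_\beta)$ for all $u$ and all traces $\alpha\approx_u\beta$ of length at most $n$. It is *strongly secure* if it is $n$-secure for every $n$.

A system is strongly secure exactly when its presentation is known and it is secure.

## 4. Annotated Traces in AUDREY

Fix an observer $u$ and a trace $\alpha=a_1\cdots a_m$. Let $H_i$ be the set of domains that hear position $i$.

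**Definition 4.1 (Annotation).** Put $X_m=\{u\}$ and, for $i=m,\dots,1$,

$$W_i=H_i\cap X_i,\qquad X_{i-1}=\begin{cases}X_i\cup\{\mathrm{dom}(a_i)\}&\text{if }W_i\neq\emptyset,\\ X_i&\text{otherwise.}\end{cases}$$

The set $W_i$ is the *audience* of position $i$. The position is *relevant* if $W_i\ne\emptyset$. The *log* of $\alpha$ is the sequence of *letters* $(a_i,W_i)$ at its relevant positions. The trace is *$u$-tight* if all its positions are relevant.

In a tight trace, $X_i$ consists of $u$ and the senders of the positions after $i$.

**Definition 4.2 (Independence).** Letters $(a,W)$ and $(b,W')$ are *independent* if $W\cap W'=\emptyset$, $\mathrm{dom}(a)\notin W'$ and $\mathrm{dom}(b)\notin W$. Otherwise they are *dependent*.

Independence mentions neither states nor the policy. It nevertheless captures indistinguishability exactly, for every policy.

**Lemma 4.3 (Decoupling).** *We have $\alpha\approx_u\beta$ iff some bijection between their relevant positions preserves letters and the order of dependent letters. In that case, matching positions with equal names gives such a bijection.*

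*Proof.* Suppose $\alpha\approx_u\beta$. We recover the annotated positions of $\alpha$ from $\mathrm{view}_u(\alpha)$ alone.

By Definition 4.1, $v\in W_i$ holds exactly when one of the following does:

- $v=u$, and the name of $i$ occurs in $\mathrm{view}_u(\alpha)$;
- the name of $i$ occurs in the history of a relevant position with sender $v$.

Histories mention only earlier positions. By downward induction on $i$, the relevant names therefore form the least set $E$ that contains the entries of $\mathrm{view}_u(\alpha)$ and, with each name, the entries of its history. So the view determines $E$. By the two clauses above, it also determines the audience of each name in $E$.

Now take two dependent positions, with names $e$ and $e'$. Suppose their audiences share a domain $v$. Then both names occur in one list: the view of $u$ if $v=u$, and the history of the last relevant position of $v$ otherwise. Lists are chronological, so this fixes their order. Suppose instead that the sender of $e$ is in the audience of $e'$, or symmetrically. Then $e'$ precedes $e$ iff $e'$ occurs in the history of $e$. Matching equal names thus gives the required bijection.

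For the converse, define lists $\mathrm{val}_v(\omega)$ for any word $\omega$ of letters by the recursion of Definition 3.1, with $W$ as the set that hears the letter $(a,W)$. Let $\omega_i$ be the part of the log coming from positions up to $i$. We claim that

$$\mathrm{val}_v(\omega_i)=\mathrm{view}_v(a_1\cdots a_i)\quad\text{for all }v\in X_i.$$

This follows by induction on $i$. Indeed $X_i\subseteq X_{i-1}$, a domain $v\in X_i$ hears position $i$ iff $v\in W_i$, and in that case the sender belongs to $X_{i-1}$. Hence $\mathrm{view}_u(\alpha)$ is $\mathrm{val}_u$ of the log.

Exchanging two adjacent independent letters changes no $\mathrm{val}_v$, since nobody hears both and neither sender hears the other. A bijection that preserves the order of dependent letters is a product of such exchanges. So the two views agree. ∎

## 5. The AUDREY Rules

### 5.1 Reasoning with Annotations

AUDREY has two rules. The first removes an action whose hearers take no further part. The second reorders annotated blocks.

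> **DROP.** Let $s$ be reachable and $Z=H(s,a)$. If $u\notin Z$ and no sender in $\gamma$ belongs to $Z$, then $o_u(s\cdot a\gamma)=o_u(s\cdot\gamma)$.

> **PERMUTE$_N$.** Let $\alpha$ and $\beta$ be $u$-tight, with logs $x_1\cdots x_N$ and $x_{\pi(1)}\cdots x_{\pi(N)}$ for a permutation $\pi$. Blocks may be empty. Suppose that, whenever $\pi$ reverses the order of two blocks, every letter of one is independent of every letter of the other. Then $o_u(s_\alpha)=o_u(s_\beta)$.

The following lemma extends indistinguishability along a common suffix.

**Lemma 5.1 (Propagation).** *Let the system be $(n-1)$-secure. Suppose that $\alpha\approx_X\beta$, that all senders in $\gamma$ belong to $X$, and that $|\alpha\gamma|,|\beta\gamma|\le n$. Then $\alpha\gamma\approx_X\beta\gamma$, and each position of $\gamma$ has the same name in both traces.*

*Proof.* We use induction on $\gamma$. Before each of its actions, both traces have length less than $n$ and agree on the views of $X$. So they agree on the tags and filters of $X$. The action therefore has the same name in both, and the same members of $X$ hear it. ∎

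### 5.2 Soundness and Completeness

**Theorem 5.2 (Soundness and Completeness).** *Consider a system, finite or not, with a $k$-bounded presentation. Put $N=(2k+2|D|+1)^2$. The system is strongly secure iff it satisfies DROP and PERMUTE$_N$.*

*Proof.* Suppose the system is strongly secure. PERMUTE follows from Lemma 4.3. For DROP, write $s=s_\alpha$. Then $\alpha a\approx_{D\setminus Z}\alpha$, and Lemma 5.1 gives $\alpha a\gamma\approx_u\alpha\gamma$.

Conversely, assume the rules. We prove $n$-security by induction on $n$, the case $n=0$ being trivial. Assume $(n-1)$-security, and let $\alpha\approx_u\beta$ have length at most $n$. We modify the two traces without changing the view of $u$ or the value of $o_u$.

*Stage 1: making the traces tight.* Suppose $\alpha$ is not tight. Write $\alpha=\alpha_1a\gamma$, where $a$ is at the last irrelevant position $i$. Then $X_i$ consists of $u$ and the senders in $\gamma$, and it is disjoint from $H_i$. So $\alpha_1a\approx_{X_i}\alpha_1$, and Lemma 5.1 gives $\alpha\approx_u\alpha_1\gamma$. By DROP, $o_u$ is unchanged.

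Repeating this, we may assume that both traces are tight. By Lemma 4.3, equal names now define a bijection $\sigma$ from the positions of $\alpha$ to those of $\beta$.

*Stage 2: sorting between milestones.* Call a position a *milestone* if it changes some filter or is the last position of its sender. Each trace has at most $k+|D|$ milestones.

Suppose that neither $i$ nor $i+1$ is a milestone of $\alpha$, and that $\sigma(i)>\sigma(i+1)$. Write $\alpha=\alpha_1ab\gamma$ accordingly. Put $p=\mathrm{dom}(a)$, $q=\mathrm{dom}(b)$ and $X=X_{i+1}$.

Both senders act again later. Hence $p,q\in X$ and $X_i=X$. Moreover $\gamma$ is nonempty, so $(n-1)$-security applies to traces no longer than $\alpha_1ab$. By Lemma 4.3 the two letters are independent, which now means

$$q\notin H_i,\qquad p\notin H_{i+1},\qquad H_i\cap H_{i+1}\cap X=\emptyset.$$

All filters are the same after $\alpha_1$, $\alpha_1a$ and $\alpha_1ab$. We check what happens when $b$ is performed first.

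1. Since $\alpha_1\approx_q\alpha_1a$, the view and tag of $q$ are unaffected by $a$. So $b$, performed after $\alpha_1$, keeps its name and is heard by exactly $H_{i+1}$.
2. Let $v\in X$. If $v\in H_{i+1}$, then $v\notin H_i$ and so $\alpha_1b\approx_v\alpha_1ab$. Otherwise $\alpha_1b\approx_v\alpha_1$. In both cases the filter of $v$ after $\alpha_1b$ is the same as after $\alpha_1$.
3. Since $\alpha_1b\approx_p\alpha_1$, the view and tag of $p$ are unaffected by $b$. So $a$, performed after $\alpha_1b$, keeps its name and is heard by the same members of $X$ as before.

No member of $X$ hears both actions, so $\alpha_1ba\approx_X\alpha_1ab$. By Lemma 5.1, the trace $\alpha'=\alpha_1ba\gamma$ satisfies $\alpha'\approx_u\alpha$, and all positions keep their names. By Lemma 4.3, $\alpha'$ is tight, and its log is that of $\alpha$ with two independent letters exchanged. PERMUTE with four blocks shows that $o_u$ is unchanged.

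Replacing $\alpha$ by $\alpha'$ removes one inversion of $\sigma$. The same argument applies to $\beta$ and $\sigma^{-1}$. We may therefore assume that neither trace has such a pair of positions.

*Stage 3: forming blocks.* Cut each trace into *segments*, each either a single milestone or a maximal interval without milestones. Each trace has at most $2k+2|D|+1$ segments. By Stage 2, $\sigma$ is increasing on each segment of $\alpha$, and $\sigma^{-1}$ is increasing on each segment of $\beta$.

Take a segment $I$ of $\alpha$ and a segment $J$ of $\beta$. Then $I\cap\sigma^{-1}(J)$ is an interval of $\alpha$. Its image $\sigma(I)\cap J$ is an interval of $\beta$, and $\sigma$ is increasing between the two. So the logs consist of the same blocks, at most $N$ in number. By Lemma 4.3, blocks that occur in opposite orders are independent. PERMUTE$_N$ gives $o_u(s_\alpha)=o_u(s_\beta)$. ∎

### 5.3 Policies Known to the Sender

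When filters never change, a single exchange can replace PERMUTE.

> **SWAP.** Let $s$ be reachable, with $\mathrm{dom}(b)\notin H(s,a)$ and $\mathrm{dom}(a)\notin H(s,b)$. Put $Z=H(s,a)\cap H(s,b)$. If $u\notin Z$ and no sender in $\gamma$ belongs to $Z$, then $o_u(s\cdot ab\gamma)=o_u(s\cdot ba\gamma)$.

**Theorem 5.3 (Constant Filters).** *A system with a $0$-bounded presentation is strongly secure iff it satisfies DROP and SWAP.*

*Proof.* We start with an observation. Assume $(n-1)$-security and the premises of SWAP, with $s=s_{\alpha_1}$ and $|\alpha_1ab\gamma|\le n$. Neither sender hears the other's action, so each has the same view and tag in both orders. As filters are constant, each action has the same name and hearers in both orders. Thus $\alpha_1ab\approx_{D\setminus Z}\alpha_1ba$. By Lemma 5.1,

$$\alpha_1ab\gamma\approx_u\alpha_1ba\gamma,\quad\text{with all names preserved.}\tag{$*$}$$

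This shows that SWAP is necessary. We have already seen that DROP is.

For sufficiency, follow the previous proof through Stage 1. If $\sigma$ is the identity, then $\alpha=\beta$. Otherwise choose any $i$ with $\sigma(i)>\sigma(i+1)$, and define $\alpha_1,a,b,\gamma,p,q,X$ as in Stage 2. Now $X_i=X\cup\{q\}$, so independence gives $q\notin H_i$ and $H_i\cap H_{i+1}\cap X=\emptyset$.

We claim that also $p\notin H_{i+1}$. The occurrence of $b$ has the same history in $\alpha$ and $\beta$. By $(n-1)$-security it is sent with the same tag, so it has the same hearers in both. In $\beta$ it precedes $a$. If $p$ heard it, its name would occur in the history of $a$. This is impossible, because it follows $a$ in $\alpha$.

Since $q$ does not hear $a$, we also have $H(s_{\alpha_1},b)=H_{i+1}$. So the premises of SWAP hold, and exchanging $a$ and $b$ preserves $o_u$. By $(*)$ and Lemma 4.3, the new trace is tight and has one inversion fewer. Induction on the number of inversions completes the proof. ∎

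DROP and SWAP mention history only through reachability. As in DFC, any separately verified invariant may soundly stand in for the set of reachable states.

### 5.4 Deciding Security

**Theorem 5.4 (Short Counterexamples).** *A finite system with a $k$-bounded presentation is strongly secure iff it is $\ell$-secure, where $\ell=(N+4|D|)\,|S|^2$ and $N$ is as in Theorem 5.2.*

*Proof.* Assume $\ell$-security. By Theorem 5.2, it suffices to verify the two rules.

Suppose DROP fails. We can reach $s$ in fewer than $|S|$ steps. We can also take $|\gamma|<|S|^2$, by removing repeated pairs of states. The two resulting traces have length at most $\ell$ and are indistinguishable by Lemma 5.1, a contradiction.

Suppose PERMUTE$_N$ fails for $\alpha$ and $\beta$. Give its own block to every position that is the last of its sender in either trace. This leaves at most $N+4|D|$ blocks, and the premises of the rule still hold.

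Each of the other blocks is executed once in $\alpha$ and once in $\beta$. If the pair of states reached in these two executions repeats within the block, delete the intervening actions from both traces. The remaining positions keep their states, and so their hearers. The last position of each sender survives, so they also keep their sets $X_i$ and their audiences. Both traces therefore stay tight, satisfy the premises of the rule, and reach the same final states as before.

Eventually each block has length at most $|S|^2$. By Lemma 4.3, the two traces then contradict $\ell$-security. ∎

**Corollary 5.5 (Upper Bounds).** *Strong security of finite systems is in coNP for bounded presentations, and in NL for $0$-bounded ones.*

*Proof.* For a bounded presentation we may take $k<|S|$, so $\ell$ is polynomial. We guess a counterexample of length at most $\ell$. Its views can be compared in polynomial time by numbering the distinct names and lists as they arise.

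For a $0$-bounded presentation, we guess a violation of DROP or SWAP step by step. This needs $s$, $a$, $b$, $u$ and the current pair of states. The set $Z$ can be recomputed from these. Finally, NL is closed under complement. ∎

Taking all observations to be constant, the same algorithms decide whether a bounded presentation is known.

The NL bound is tight. Given a directed graph, let the actions of $u$ follow its edges from a source vertex. Let a second domain, which $u$ never hears, have one action. This action moves from the target vertex to a sink and is idle elsewhere. Let $u$ observe only whether the state is the sink. The system is secure iff the target is unreachable. This proves part 1 of Theorem 1.1.

## 6. Further Examples: The Limits of Verification

We now build systems in which two domains are kept in lockstep by *not* hearing each other. Neither can tell how far ahead the other is, and this hidden offset encodes a computation.

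### 6.1 Checking a Computation at Two Offsets

Fix an alphabet $\Sigma$, some of whose letters are *row ends*, and a relation $V\subseteq\Sigma\times\Sigma$. An *instance* is a prefix-free regular language $K$, given by a deterministic automaton. Each word $x=x_1\cdots x_n$ of $K$ must have its first row end at a position $d<n$ with $d\equiv2\pmod4$. Such a word is a *solution* if

$$V(x_t,x_{t+d})\quad\text{whenever } t+d<n.$$

The following is the usual encoding of a computation table. Its proof is in the appendix.

**Lemma 6.1.** *For a suitable fixed $\Sigma$ and $V$, the existence of a solution is $\Sigma^0_1$-hard. It is NP-hard for instances $K$ that are finite.*

### 6.2 Two Domains

**Theorem 6.2 (Two Domains).** *For finite systems with two domains and a known presentation, security is $\Pi^0_1$-hard. It is coNP-hard when the presentation is also bounded.*

*Proof.* Given $K$, we construct a system with domains $L$ and $R$. Domain $L$ has an action for each letter of $\Sigma$, and an action `open`. Domain $R$ has its own action for each letter, and actions `start` and `report`.

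Each domain has a finite local state, which changes only when it hears an action.

- $L$ expects to hear its own letters spelling some $x\in K$, then `open`, and then `report` from an $R$ that is not dead. It then becomes *accepting* for ever.
- $R$ expects to hear `start`, followed by its own letters $y_1,y_2,\dots$.

Any other action that a domain hears before accepting makes it *dead* for ever. In particular, $R$ dies once it has performed `report`.

The local states record enough to determine the tags and filters below. Here $x_0$ is an arbitrary fixed letter, and pairs $(c,z)$ range over $\mathbb Z_4\times\Sigma$.

| Local state | Tag | Filter |
|---|---|---|
| $L$ after $x_1\cdots x_i$, with $i<n$ | $(i\bmod4,\ x_i)$ | $i\bmod2$, and `start` unless $i\in\{0,d\}$ |
| $L$ after all of $x$ | $\bot$ | `start` |
| $L$ after `open` | $\bot$ | `start`, $0$, $1$ |
| $R$ before `start` | `start` | empty |
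| $R$ just after `start` ($j=0$) | $0$ | all $(c,z)$ with $c$ odd |
| $R$ after $y_1\cdots y_j$, with $j>0$ | $j\bmod2$ | all $(c,z)$ except those with $c\equiv j$ and $z=y_j$, or with $c\equiv j+2$ and $V(y_j,z)$ |
| accepting or dead | $\bot$ | empty |

The global state consists of the two local states and a record of whether the first action of the trace was `start`. Domain $L$ observes this bit when it is accepting. All other observations are a constant.

By induction, each local state is a function of its domain's view. For the acceptance step, note that the name of `report` contains the view of $R$. So the presentation is known. We claim that the system is insecure iff $K$ has a solution.

*The shape of accepting traces.* Consider the part of a trace before the `report` that makes $L$ accept. Neither domain is dead there, so neither has heard the other. Thus $L$ has spelled some $x\in K$ and performed `open`. Domain $R$ has either done nothing, or performed `start` and spelled some $y$.

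Suppose $R$ has started. It did so when $L$ had spelled $i_0$ letters, where $i_0\in\{0,d\}$. From then until $x$ is complete, the table forces strict alternation: $L$ can move unheard only when $i-j$ is even, and $R$ only when $i-j$ is odd. So each move of $L$ is made with $i-j=i_0$. For $j>0$, such a move is unheard exactly when it passes the test in the filter of $R$. There are two cases.

- If $i_0=0$, the tests say that $x_t=y_t$ for all $t<n$.
- If $i_0=d$, they say that $V(y_t,x_{t+d})$ whenever $t+d<n$.

The observed bit tells $L$ which case occurred.

*Insecurity gives a solution.* Suppose $\alpha\approx_L\beta$, with different observations for $L$. Then $L$ is accepting in both, and the bits differ. The view of $L$ determines $x$ and, through the name of `report`, the actions of $R$. These are therefore the same in both traces.

One trace begins with `start`, so $R$ starts in both, once with $i_0=0$ and once with $i_0=d$. Combining the two sets of tests shows that $x$ is a solution.

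*A solution gives insecurity.* Let $x$ be a solution and $y=x_1\cdots x_{n-1}$. Consider the traces

$$\texttt{start}\ x_1\,y_1\,x_2\,y_2\cdots y_{n-1}\,x_n\ \texttt{open}\ \texttt{report},$$

$$x_1\cdots x_d\ \texttt{start}\ x_{d+1}\,y_1\,x_{d+2}\cdots y_{n-1-d}\,x_n\ y_{n-d}\cdots y_{n-1}\ \texttt{open}\ \texttt{report}.$$

All tests pass, so before `report` each domain hears only its own actions. These are the same in both traces. Hence $L$ has the same view in both, but it observes different bits. This proves the claim, and Lemma 6.1 gives $\Pi^0_1$-hardness.

If $K$ is finite, its words are shorter than the number $m$ of states of its automaton. Let $R$ die when it spells more than $m$ letters. The claim is unaffected and the system has polynomial size. Each local state now changes only $O(m)$ times, so the presentation is bounded. This gives coNP-hardness. ∎

Insecurity is semidecidable by enumerating pairs of traces. So the general problem is $\Pi^0_1$-complete, and no sound proof system with mechanically checkable proofs can certify every secure finite system.

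### 6.3 Labels Known to the Receiver

**Theorem 6.3 (Labels).** *Security is $\Pi^0_1$-hard for label policies over a fixed lattice, with a fixed set of domains, in which every edge is known to its receiver.*

*Proof.* We move the changing tags of Theorem 6.2 into new domains. For each tag $\tau\neq\bot$, add a *helper* $p_\tau$ on the side of the domain that uses $\tau$. Give it a private copy of that side's letter actions, and of `start` if it is on the side of $R$. Domain $L$ retains only `open`, and $R$ only `report`.

Each of $L$ and $R$ hears all of its own helpers. It treats a copy as the original action if the copy comes from $p_\tau$, where $\tau$ is its current tag in the table. A copy from any other helper is unexpected.

Labels are subsets of $D$. A helper $p$ has label $\{p\}$. Each of $L$ and $R$ has the label consisting of itself, its own helpers, and the $p_\tau$ with $\tau$ in its current filter. The one exception is that $L$ has label $D$ in the local state reached by `open`.

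The label of $R$ never contains $L$, and the label of $L$ contains $R$ only when it is $D$. It follows that the label of $p$ is contained in that of $v$ iff $p$ belongs to the label of $v$. Every label is a function of its owner's view, so every edge is known to its receiver.

Before an accepting `report`, each letter and `start` comes from the helper named by the current tag, and is unheard by the other side. The analysis of accepting traces is therefore unchanged. In the two traces built from a solution, each side performs the same sequence of copies. Helpers hear only themselves, so the views again agree. ∎

Together with Corollary 5.5 and Theorem 6.2, this completes the proof of Theorem 1.1.

### 6.4 Policies the Domains Do Not Know

The assumption that the presentation is known cannot be removed from part 2 of Theorem 1.1.

**Theorem 6.4 (One Change).** *Permissive security is undecidable for two domains and policies that change at most once along any trace.*

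*Proof.* Keep the transitions and observations of Theorem 6.2, but replace the policy. There is no edge from $L$ to $R$. The edge from $R$ to $L$ appears when $L$ performs its expected `open` while $R$ is not dead, and it then remains. One more bit of state records this.

Once the edge is present, $L$ hears every action. So $L$ is accepting iff the actions in its new view begin with $x$, `open`, `report` for some $x\in K$. In that case the view also determines the actions of $R$ before the report. Both directions of the claim in Theorem 6.2 now follow as before. ∎

## 7. Related Work

Intransitive noninterference refines the noninterference of Goguen and Meseguer [2]. Rushby [3] gave its classical formulation, and van der Meyden [4] introduced TA-security to account for leaks through the order of actions.

The closest algorithmic work is that of Eggert, van der Meyden, Schnoor and Wilke [5]. They decide static TA-security in polynomial time by characterising it through deletions and exchanges. DROP and SWAP are dynamic counterparts of their conditions, and Theorem 5.3 extends their result to all policies known to the sender. As Section 2.1 shows, such conditions do not suffice once filters change. They also prove TO-security undecidable, a different notion in which actions transmit their sender's observations.

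The dynamic definitions and the notion of a local policy are due to Eggert and van der Meyden [6]. We know of no earlier decidability or undecidability theorem for these definitions. Leslie [8] and Eggert, Schnoor and Wilke [7] study other dynamic notions, and [7] gives algorithms and complexity bounds. Those notions build on purge functions rather than on TA-security.

VERONICA [1] introduced DFC, building on Owicki–Gries annotations [16]. Its annotations describe program states and support a compositional logic. Ours describe who can pass an action on, and they support a completeness theorem and a decision procedure. Unlike those of [1], our proofs are not mechanised.

Logs modulo independence are Mazurkiewicz traces [12]. The blocks of Stage 3 follow the pattern of Levi's lemma for traces, and bounding their number recalls context-bounded model checking [14]. Disjointness of rational trace languages is undecidable in general [13], which is the phenomenon behind Theorem 6.4. Theorems 6.2 and 6.3 need more, because the domains themselves must know their parts of the policy. Their lockstep construction is similar in spirit to the simulation of rendezvous by locks [15].

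## 8. Conclusion

We showed that dynamic intransitive noninterference is undecidable for finite systems under both its permissive and its prohibitive reading. The obstacle is the ability of receivers to change, again and again, whom they hear.

When that ability is bounded and the domains know their tags and filters, AUDREY decides security, with matching lower bounds. It does so by establishing audiences on single runs and comparing runs only through those annotations. This separation, which resembles the decoupling introduced to simplify a program logic, here yields an exact decision procedure.

## Appendix: Ancillary Proofs

### A. Proof of Lemma 3.4

The relations $\approx_u$ satisfy (U1) by definition. For (U2), suppose that $\alpha$ and $\beta$ agree on the views of $u$ and $\mathrm{dom}(a)$. As the presentation is known, $u$ hears $a$ after both traces or after neither, and $a$ has the same name after both. Hence ${\sim_u}\subseteq{\approx_u}$.

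Conversely, let $\alpha\approx_u\beta$. We use induction on $|\alpha|+|\beta|$, for all $u$ at once. If either trace ends in an action that $u$ does not hear, remove that action and apply (U1). Otherwise, either both traces are empty or their last positions have the same name. In the latter case $\alpha=\alpha'a$ and $\beta=\beta'a$, with $\alpha'\approx_u\beta'$ and $\alpha'\approx_{\mathrm{dom}(a)}\beta'$. The induction hypothesis and (U2) give $\alpha\sim_u\beta$. ∎

### B. Proof of Lemma 6.1

Fix a deterministic one-tape Turing machine that, according to its first input symbol, runs either a universal machine or a polynomial-time verifier for SAT. Write each configuration on $d-1$ cells, followed by $\#$, and repeat halted configurations. Concatenating the configurations gives a sequence $z_1z_2\cdots$ over a fixed alphabet $\Delta$. With $z_0=\#$, it satisfies

$$z_{t+d}=\mathrm{next}(z_{t-1},z_t,z_{t+1})$$

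for a fixed function $\mathrm{next}$. This function preserves $\#$, and erases the head if the head runs into $\#$.

Let $\Sigma=\Delta^3\cup\{\dashv\}$. The row ends are the triples with middle symbol $\#$. Let $V(x,x')$ hold when $x$ and $x'$ are triples and the middle symbol of $x'$ is $\mathrm{next}(x)$.

Given an input $w$, let $K$ consist of the words $x_1\cdots x_{n-1}{\dashv}$ such that:

- the $x_t$ are overlapping triples $(z_{t-1},z_t,z_{t+1})$, with $z_0=\#$;
- the middle symbols begin with the initial configuration on $w$, padded with blanks and ended by $\#$ at a position $d\equiv2\pmod4$;
- some middle symbol carries the accepting state.

This language is prefix-free and has a deterministic automaton of polynomial size.

In a solution, induction on $t$ shows that the middle symbols form a prefix of the computation on $w$. So the machine accepts $w$. Conversely, if it accepts $w$, a sufficiently large $d$ gives a solution. The universal machine therefore gives $\Sigma^0_1$-hardness.

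For NP-hardness, let the initial configuration contain a given formula followed by an arbitrary assignment to its variables. Bound $d$ and $n$ by polynomials large enough for the verifier. Then $K$ is finite, has an automaton of polynomial size, and has a solution iff the formula is satisfiable. ∎
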